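\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}

\begin{document}

\title[Complements of large Cantor sets and rational graphs]{Embedding complements of large Cantor sets in $\C^2$ by means of rational graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Salvo and Wold proved that a square contains Cantor sets $C$ of almost full area, cut out by arbitrarily thin strips, such that $\PP\setminus C$ embeds properly and holomorphically in $\C^2$. We give a simpler proof, in which every approximating curve is the graph of a rational function up to an automorphism of $\C^2$. It uses neither the exposing of boundary points nor polynomial hulls, and it quotes only classical theorems.
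\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Forster's Conjecture predicts that every open Riemann surface is biholomorphic to a closed complex curve in $\C^2$. To our knowledge it is open even for domains in $\PP$, and complements of Cantor sets of positive area are a natural test. Di Salvo and Wold \cite{DW} studied the following family.

Start with the square $Q_1=[-1,1]\times[-1,1]\subset\C$. Suppose that $Q_n$ is a union of $2^{n-1}$ disjoint closed rectangles. Bisect each of them by a segment, vertical if $n$ is odd and horizontal if $n$ is even. Deleting the open $\delta_n$--neighbourhoods of these segments, for a small $\delta_n>0$, leaves a union $Q_{n+1}$ of $2^n$ rectangles. The intersection $C=\bigcap_nQ_n$ is a Cantor set, and we write $\mu(C)$ for its area. We give a new proof of their theorem.

\begin{thm}[Di Salvo--Wold]\label{main}
Given any positive numbers $\beta_1,\beta_2,\dots$, one can choose $0<\delta_n<\beta_n$ so that there is a proper holomorphic embedding $\PP\setminus C\hookrightarrow\C^2$. In particular, given $\epsilon>0$, this can be done with $\mu(C)>4-\epsilon$.
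\end{thm}

At the $n$--th stage of our proof \emph{every} sufficiently small $\delta_n$ is allowed, so $\beta_n$ may even depend on $\delta_1,\dots,\delta_{n-1}$.

The proof in \cite{DW} rests on two substantial results. The first is the theorem on exposing boundary points \cite[Theorem 4.2]{FW09}, which depends on the splitting lemma for biholomorphic maps from \cite{F03}. The second is Wold's lemma on pushing curves to infinity \cite[Lemma 1]{W}, which depends on Stolzenberg's work on hulls of curves \cite{St} and on the approximation of isotopies by automorphisms. A further theorem on polynomial convexity is needed in order to apply it. Two observations allow us to do without all of these.

First, the whole induction can be run with maps of the form
\begin{equation}\label{graph}
f(z)=F\Big(\frac1{z-c},\,h(z)\Big),\qquad F\in\Aut\C^2,\quad c\in\C,\quad h\text{ rational}.
\end{equation}
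Such a map is an embedding off its poles, whatever $h$ is. We may therefore change $h$ by uniform approximation, or add a pole to it, without creating double points. No point has to be exposed.

Second, the image of \eqref{graph} is a closed smooth curve $\{G=0\}$. The Hamiltonian flow of a multiple of $G$ preserves this curve, and Runge's theorem in one variable provides such a flow which slides prescribed arcs along the curve towards its poles. This replaces the hulls and the isotopies.

\subsection{History}
Forster \cite{Fo} conjectured that a Stein manifold of dimension $n$ embeds properly in $\C^N$ with $N=\lfloor 3n/2\rfloor+1$. Eliashberg--Gromov \cite{EG} and Sch\"urmann \cite{Sc} settled the case $n\geq2$. For $n=1$, positive results cover finitely connected planar domains \cite{GS,W}, interiors of compact complex curves in $\C^2$ with smooth boundary \cite{FW09}, and countably connected planar domains with no point boundary components \cite{FW13}. The first Cantor set with properly embeddable complement was found by Orevkov \cite{O}, whose method can produce sets of Hausdorff dimension zero \cite{D}. After \cite{DW}, Alarc\'on and Forstneri\v c \cite[Theorem 1.5]{AF} found such Cantor sets in every compact Riemann surface. They too use exposed points and Stolzenberg's theorem. Our argument is specific to the sphere.

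Several ideas below are borrowed. The induction scheme, including the use of Mergelyan's theorem to cross the cuts, is that of \cite{DW}. Graphs with a pole on each boundary curve were used for finitely connected domains by Wold \cite{W}. So was the device of first moving a compact part of the boundary and then correcting the rest by a shear, which goes back to Buzzard and Forstneri\v c \cite{BF}. Lemma \ref{path} and Step 4 in Section \ref{sec:ind} are their argument. Poles are taken off the boundary at the end of each stage in both \cite{DW} and \cite{AF}. Lemma \ref{flow} is due to Anders\'en \cite{A}, in the language of flows introduced by Forstneri\v c and Rosay \cite{FR}. The extension argument in Lemma \ref{slide} is a standard use of Cartan's theorem; compare \cite{F99}. We include proofs of all the statements that we use from these papers.

\section{Preliminaries}

\subsection{Notation}
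\begin{itemize}
\item The coordinates on $\C^2$ are $(x,y)$, the Euclidean norm is $|\cdot|$, and $B_r$ is the \emph{closed} ball of radius $r$ about the origin.
\item For $Y\subset\C$, the open $\delta$--neighbourhood of $Y$ is $Y(\delta)$.
\item For $H\in\mathcal O(\C^2)$ we set $V_H=(\partial H/\partial y,\,-\partial H/\partial x)$. Flows of vector fields are taken in real time.
\item A map $f$ of the form \eqref{graph} is called a \emph{graph embedding}. Its set of \emph{poles} $P(f)\subset\PP$ consists of $c$ and the poles of $h$. We put $|f|=\infty$ on $P(f)$, so that $|f|\colon\PP\to[0,\infty]$ is continuous.
\end{itemize}
In \eqref{graph}, write $h=\alpha(x)/\gamma(x)$ with coprime polynomials in $x=1/(z-c)$, and let $G=(\gamma(x)y-\alpha(x))\circ F^{-1}\in\mathcal O(\C^2)$. Then $f$ maps $\PP\setminus P(f)$ biholomorphically onto
\begin{equation}\label{curve}
X=\{G=0\},\qquad\text{and}\quad dG\neq0\ \text{ on }X.
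\end{equation}

\subsection{Results}
Besides textbook facts such as the Riemann mapping theorem and the convergence of Euler's method, we use the following classical theorems. See \cite[Chapter II]{G} for the first two and \cite[Theorem 7.4.8]{H} for the third.

\begin{itemize}
\item \emph{Runge.} Let $Y\subsetneq\PP$ be compact, and let $Z\subset\PP\setminus Y$ meet every component of $\PP\setminus Y$. Every function holomorphic near $Y$ is a uniform limit on $Y$ of rational functions with poles in $Z$.
\item \emph{Mergelyan.} If $\PP\setminus Y$ has finitely many components, the same holds for every function continuous on $Y$ and holomorphic in $Y^\circ$.
\item \emph{Cartan.} Let $\Omega$ be $\C^2$ or an open ball, and let $X$ be a closed complex submanifold of $\Omega$. The restriction map $\mathcal O(\Omega)\to\mathcal O(X)$ is onto. Hence, by the open mapping theorem, a sequence tending to $0$ in $\mathcal O(X)$ has extensions tending to $0$ in $\mathcal O(\Omega)$.
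\end{itemize}

\begin{lem}\label{path}
Let $L=F^{-1}(B_r)$, where $F\in\Aut\C^2$, and let $x\colon[0,1]\to\C$ be a path. Suppose that $(x(0),y_0)\notin L$ and that the line $\C\times\{y_1\}$ misses $L$. Then there is a path $y\colon[0,1]\to\C$ from $y_0$ to $y_1$ with $(x(t),y(t))\notin L$ for all $t$. The same holds with the coordinates interchanged.
\end{lem}

\begin{proof}
The set $\{y\in\C:|F(x(0),y)|>r\}$ has compact complement, and by the maximum principle it has no bounded component. So it is connected and contains a path $\sigma$ from $y_0$ to $y_1$. By compactness there is $\tau\in(0,1)$ such that $\{x(t)\}\times\sigma$ misses $L$ for $t\leq\tau$. Let $y(t)$ run through $\sigma$ during $[0,\tau]$ and then stay at $y_1$.
\end{proof}

\begin{lem}\label{flow}
Let $H\in\mathcal O(\C^2)$, and suppose that the flow of $V_H$ exists up to time $t$ for all initial points in a compact set $Y\subset\C^2$. Then its time--$t$ map is a uniform limit on $Y$ of automorphisms of $\C^2$.
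\end{lem}

\begin{proof}
Flows depend continuously on the vector field, so we may assume that $H$ is a polynomial. By Vandermonde's determinant, the powers $(x+\lambda y)^d$, $\lambda\in\C$, span the homogeneous polynomials of degree $d$. Thus $H$ is a finite sum of polynomials $H_i$, each depending only on one form $x+\lambda_iy$. The field $V_{H_i}$ depends only on that form and annihilates it, so its flow consists of the automorphisms $\id+sV_{H_i}$. Their composition over all $i$ is an automorphism $\Theta_s=\id+sV_H+O(s^2)$, with the error locally uniform. By the convergence of Euler's method, the iterates $(\Theta_{t/k})^k$ tend to the time--$t$ map uniformly on $Y$.
\end{proof}

\begin{lem}\label{slide}
Let $\Gamma_1,\dots,\Gamma_m$ be the boundaries of disjoint closed rectangles in $\C$, and let $\Gamma$ be their union. Let $f$ be a graph embedding with exactly one pole $p_j$ on each $\Gamma_j$, and with $|f|>r$ on $\Gamma$. Let $S\subset\Gamma$ and $K\subset\PP\setminus\Gamma$ be compact sets containing no pole. Then for all $\varepsilon,R>0$ there is $\Phi\in\Aut\C^2$ such that
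\begin{enumerate}[label=(\roman*)]
\item $|\Phi-\id|<\varepsilon$ on $B_r\cup f(K)$, and
\item $|\Phi\circ f|>R$ on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an open ball $\Omega\supset B_r$ and thin open annuli $U_j\supset\Gamma_j$ whose closures are disjoint and miss $K$, $f^{-1}(\Omega)$ and all poles other than $p_j$. Put $E=\PP\setminus\bigcup_jU_j$.

Take a compact arc in $\Gamma_j\setminus\{p_j\}$ which contains $S\cap\Gamma_j$ and a point $q_j$ with $|f(q_j)|>R$. Let $\psi_j$ map a simply connected neighbourhood of this arc in $U_j\setminus\{p_j\}$ conformally onto the unit disc, with $\psi_j(q_j)=0$. For $b<1$ close to $1$, the arc lies in the interior of the closed disc $D_j=\{|\psi_j|\leq b\}$. Near $D_j$ define the vector field
$$
\xi=-\frac{\psi_j}{\psi_j'}\,\frac{\partial}{\partial z}.
$$
Its flow multiplies $\psi_j$ by $e^{-t}$, so it contracts $D_j^\circ$ within itself to $q_j$. Fix a time $t$ at which it has carried $S$ into the open set $\{|f|>R\}$.

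Let $G$ and $X$ be as in \eqref{curve}. The field $V_G$ is tangent to $X$ and has no zero on $X$. Hence $V_G|_X=f_*v$ for a holomorphic vector field $v$ without zeros on $\PP\setminus P(f)$. The components of the complement of $E\cup\bigcup_jD_j$ are the sets $U_j\setminus D_j$, and $p_j\in U_j\setminus D_j$. By Runge's theorem there are rational functions $a_k$, with poles only at the $p_j$, such that
\begin{equation}\label{runge}
a_k\to0\ \text{ uniformly on }E,\qquad a_k\to\xi/v\ \text{ uniformly on each }D_j.
\end{equation}

The functions $a_k\circ f^{-1}\in\mathcal O(X)$ tend to $0$ on $X\cap\Omega$, because $f^{-1}(\Omega)\subset E$. By Cartan's theorem they have entire extensions $A_k$, and their restrictions to $X\cap\Omega$ have extensions $\tilde A_k\to0$ in $\mathcal O(\Omega)$. The quotient $(A_k-\tilde A_k)/G$ is holomorphic on $\Omega$. Subtract from $A_k$ the product of $G$ and a Taylor polynomial of this quotient of sufficiently high degree. This leaves $A_k|_X$ unchanged and gives $A_k\to0$ in $\mathcal O(\Omega)$.

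The fields $V_{A_kG}=A_kV_G+GV_{A_k}$ now tend to $0$ locally uniformly on $\Omega$, and along $X$ they equal $f_*(a_kv)$. By \eqref{runge}, $a_kv\to0$ near $K$ and $a_kv\to\xi$ on each $D_j$. So for large $k$ the flow of $V_{A_kG}$ exists on $B_r\cup f(K\cup S)$ up to time $t$, and its time--$t$ map satisfies (i) and (ii). Lemma \ref{flow} replaces this map by an automorphism.
\end{proof}

\section{The Induction Step}\label{sec:ind}

Let $l_n$ be the union of the segments bisecting the rectangles of $Q_n$, and put $C_n=\PP\setminus Q_n^\circ$. Thus $Q_{n+1}=Q_n\setminus l_n(\delta_n)$, and $C_{n+1}$ is the union of $C_n$ and closed strips of width $2\delta_n$ about the segments of $l_n$.

\begin{prop}\label{step}
Suppose that $Q_n$ has been constructed. Let $K\subset\PP\setminus Q_n$ be compact, let $r,R,\varepsilon>0$, and let $f$ be a graph embedding with no pole on $C_n$ such that $|f|>r$ on $\overline{C_n\setminus K}$. Then for every sufficiently small $\delta_n>0$ there is a graph embedding $g$ with no pole on $C_{n+1}$ such that
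\begin{enumerate}[label=(\alph*)]
\item $|g-f|<\varepsilon$ on $K$,
\item $|g|>r$ on $\overline{C_{n+1}\setminus K}$,
\item $|g|>R$ on $\partial C_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=F(\zeta,h_0)$ with $\zeta=1/(z-c)$, so that $c\in Q_n^\circ$. Moving $c$ slightly changes $f$ as little as we wish on $C_n$, so we may assume that $c\notin l_n$. Put $L=F^{-1}(B_r)$, and fix $T>0$ with $L\subset\{|y|<T\}$.

\medskip
\noindent\emph{Step 1: crossing the cuts.}
At the endpoints of the segments of $l_n$ we have $(\zeta,h_0)\notin L$. Apply Lemma \ref{path} to each half of each segment, running from the endpoint to the midpoint. This extends $h_0|_{C_n}$ to a continuous function $\tilde h_0$ on $C_n\cup l_n$ such that $(\zeta,\tilde h_0)\notin L$ on $l_n$ and $\tilde h_0=4T$ at the midpoints. By Mergelyan's theorem we approximate $\tilde h_0$ closely on $C_n\cup l_n$ by a rational function $h_1$.

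Let $\Gamma_1,\dots,\Gamma_m$, $m=2^n$, be the components of $\partial C_{n+1}$, and let $p_j$ be the midpoint of the side of $\Gamma_j$ that borders the new strip. By continuity near $l_n$, for every sufficiently small $\delta_n$ the map $F(\zeta,h_1)$ has no pole on $C_{n+1}$ and satisfies (a) and (b), and
\begin{equation}\label{far}
|h_1(p_j)-4T|<T,\qquad j=1,\dots,m.
\end{equation}
Fix any such $\delta_n$. It will not be changed again.

\medskip
\noindent\emph{Step 2: adding poles.}
Let $\nu_j\in\{\pm1,\pm i\}$ be the normal to $\Gamma_j$ at $p_j$ pointing into $C_{n+1}$. Choose distinct angles $\theta_j\in(0,\pi/3)$, and for $\eta>0$ set
\begin{equation}\label{poles}
h(z)=h_1(z)+\eta\sum_{j=1}^m e^{i\theta_j}\frac{\nu_j}{z-p_j}.
\end{equation}
By \eqref{far}, $\operatorname{Re}(e^{-i\theta_j}h_1(p_j))>4T\cos\theta_j-T>T$. So on a small closed half-disc in $C_{n+1}$ centred at $p_j$ we have
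$$
\operatorname{Re}\big(e^{-i\theta_j}h_1\big)>T\qquad\text{and}\qquad\operatorname{Re}\frac{\nu_j}{z-p_j}\geq0\quad(z\neq p_j).
$$
The other terms of \eqref{poles} are $O(\eta)$ there, so $|h|>T$ on this half-disc when $\eta$ is small. Outside the half-discs, $h\to h_1$ uniformly on $C_{n+1}$ as $\eta\to0$. Hence we can fix $\eta$ so that $F(\zeta,h)$ satisfies (a) and (b). By compactness it satisfies (b) with some $r'>r$ in place of $r$.

Near $p_j$ the curve $\Gamma_j$ is given by $z=p_j+i\nu_js$ with $s$ real, and there $h$ equals $-i\eta e^{i\theta_j}/s$ plus a function analytic at $s=0$. So $|h|$ eventually increases strictly to $\infty$ as $s\to0^\pm$, while $h/|h|\to\mp ie^{i\theta_j}$. These $2m$ directions are distinct. For all large $\rho$ we therefore have:
\begin{itemize}
\item[($*$)] the set $\{z\in\partial C_{n+1}:\rho\leq|h(z)|<\infty\}$ consists of $2m$ half-open segments with disjoint images under $h$, and along each of them $|h|$ increases strictly from $\rho$ to $\infty$.
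\end{itemize}
Fix such a $\rho$ for which also $|h|<\rho$ on $K$ and $F^{-1}(B_{r'})\subset\{|y|<\rho\}$.

\medskip
\noindent\emph{Step 3: sliding.}
Apply Lemma \ref{slide} to $F(\zeta,h)$, with the radius $r'$ and
$$
S=\{z\in\partial C_{n+1}:|h(z)|\leq\rho\}.
$$
We get $\Phi\in\Aut\C^2$ such that $\Phi\circ F(\zeta,h)$ satisfies (a) and has norm greater than $R$ on $S$, and such that $|\Phi-\id|<r'-r$ on $B_{r'}$. The last condition implies
\begin{equation}\label{balls}
B_r\subset\Phi(B_{r'}),
\end{equation}
since for $w\in B_r$ the map $p\mapsto w+p-\Phi(p)$ sends $B_{r'}$ into itself and so has a fixed point.

\medskip
\noindent\emph{Step 4: a shear for the rest of the boundary.}
Put $L'=(\Phi\circ F)^{-1}(B_R)$, so that $(\zeta,h)\notin L'$ on $S$. Choose $\rho'>\rho$ with $L'\subset\{|y|<\rho'\}$, and let
$$
J=\{z\in\partial C_{n+1}:\rho\leq|h(z)|\leq\rho'\}.
$$
By ($*$), $J$ consists of $2m$ closed segments, each meeting $S$ exactly at its initial point. Lemma \ref{path}, with the coordinates interchanged, gives a continuous function $\tilde\zeta$ on $J$ such that $\tilde\zeta=\zeta$ on $J\cap S$ and $(\tilde\zeta,h)\notin L'$ on $J$.

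Again by ($*$), $h$ is injective on $J$, and $Y=\{|y|\leq\rho\}\cup h(J)\subset\C$ is a disc with $2m$ disjoint arcs attached, each at one endpoint. In particular $\C\setminus Y$ is connected. Define a continuous function $u_0$ on $Y$ by
$$
u_0(y)=0\quad(|y|\leq\rho),\qquad u_0(h(z))=\tilde\zeta(z)-\zeta(z)\quad(z\in J).
$$
By Mergelyan's theorem we approximate $u_0$ on $Y$ by a polynomial $u$, and we set
\begin{equation}\label{final}
g=\Phi\circ F\big(\zeta+u(h),\,h\big).
\end{equation}
This is a graph embedding, because $(x,y)\mapsto(x+u(y),y)$ is an automorphism. We check (a)--(c) for $u$ close enough to $u_0$.

Condition (a) holds because $u(h)$ is small on $K$. For (b), by \eqref{balls} it suffices that $(\zeta+u(h),h)\notin F^{-1}(B_{r'})$ on $\overline{C_{n+1}\setminus K}$. On the compact part where $|h|\leq\rho$ this holds because $u(h)$ is small, and elsewhere it holds by the choice of $\rho$. For (c) we need $(\zeta+u(h),h)\notin L'$ on $\partial C_{n+1}$. On the compact set $S\cup J$ this holds because it holds for $u_0$, and elsewhere it holds by the choice of $\rho'$.

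\medskip
\noindent\emph{Step 5: moving the poles.}
The only poles of $g$ on $C_{n+1}$ are the $p_j$. In \eqref{poles} replace $p_j$ by $p_j-\tau\nu_j$, which lies in $Q_{n+1}^\circ$ for small $\tau>0$. Define $g_\tau$ by \eqref{final}, with this new $h$ and the same $\Phi$, $F$ and $u$. The function $|g_\tau(z)|\in[0,\infty]$ is jointly continuous in $z\in C_{n+1}$ and small $\tau\geq0$, and $g_\tau\to g$ uniformly on $K$ as $\tau\to0$. By compactness, $g_\tau$ satisfies (a)--(c) for small $\tau>0$, and it has no pole on $C_{n+1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Induction Scheme}
The hypothesis $I_n$ is that we have chosen $\delta_1,\dots,\delta_{n-1}$, and hence $Q_n$, together with a graph embedding $f_n$ which has no pole on $C_n$ and satisfies $|f_n|>n$ on $\partial C_n$. The map $f_1(z)=(2/z,0)$ gives $I_1$. We also set $d_0=\varepsilon_0=1$ and $K_0=\emptyset$.

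\subsection{Passing from $I_n$ to $I_{n+1}$}
Choose $0<d_n<d_{n-1}/2$ so small that $|f_n|>n$ on $\overline{C_n\setminus K_n}$, where $K_n=\PP\setminus Q_n(d_n)$. Then $K_{n-1}\subset K_n^\circ$. By the Cauchy estimates there is $0<\varepsilon_n<\varepsilon_{n-1}/2$ such that every holomorphic map within $2\varepsilon_n$ of $f_n$ on $K_n^\circ$ is an injective immersion on $K_{n-1}$.

Apply Proposition \ref{step} to $f_n$, $K_n$ and $\varepsilon_n$, with $r=n$, $R=n+1$ and any sufficiently small $\delta_n<\beta_n$. The resulting map $f_{n+1}$ gives $I_{n+1}$, and
\begin{equation}\label{est}
|f_{n+1}-f_n|<\varepsilon_n\ \text{ on }K_n,\qquad |f_{n+1}|>n\ \text{ on }C_{n+1}\setminus K_n.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
The compact sets $K_n$ exhaust $\PP\setminus C$. By \eqref{est} the maps $f_n$ converge locally uniformly to a holomorphic map $f\colon\PP\setminus C\to\C^2$, and $|f-f_n|<2\varepsilon_n<1$ on $K_n$. By the choice of the $\varepsilon_n$, the map $f$ is an injective immersion. On $K_{n+1}\setminus K_n$ we have $|f|>|f_{n+1}|-1>n-1$, so $f$ is proper.

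Finally, $Q_n\setminus Q_{n+1}$ consists of $2^{n-1}$ strips of width $2\delta_n$ and length at most $2$. We may assume that $\beta_n\leq\epsilon\,2^{-2n-1}$, and then
$$
\mu(C)\geq4-\sum_{n=1}^\infty2^{n+1}\delta_n>4-\epsilon.
$$
This completes the proof. \qed

\end{document}
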